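# A short proof of Vaintrob's theorem on the string topology of aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaintrob proved that the Chas–Sullivan BV algebra of a closed oriented aspherical manifold is the Hochschild cohomology of the group algebra of its fundamental group. We give a direct proof, over any commutative ring, from textbook singular homology. One explicit chain map records the group elements along the edges of a simplex of loops. For a suitable triangulation of the prism, it carries loop rotation to Connes' operator term by term. The product is then a three-line cap product computation. We also identify the BV bracket with Gerstenhaber's bracket without constructing any chain homotopy.

## 1. Statement and previous work

Let $k$ be a commutative ring and $X$ a closed connected oriented aspherical smooth $n$-manifold. Put $G=\pi_1X$ and $A=k[G]$. Let $LX$ be the space of maps $\mathbb R/\mathbb Z\to X$. Its homology with coefficients in $k$ carries the loop product $\bullet$ and the rotation operator $\Delta$, which make it a BV algebra [CS]. Their definitions are recalled in §§3–4.

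On Hochschild chains $C_m=A^{\otimes(m+1)}$ and cochains $f,g$ of degrees $p,q$ we use the standard operations
$$
\begin{aligned}
\kappa(a_0,\dots,a_m)&=\sum_{i=1}^{m+1}(-1)^{mi}(1,a_i,\dots,a_{i+m})\qquad(\text{indices mod } m+1),\\
f\cap(a_0,\dots,a_m)&=(a_0f(a_1,\dots,a_p),a_{p+1},\dots,a_m),\\
(f\cup g)(a_1,\dots,a_{p+q})&=(-1)^{pq}f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}).
\end{aligned}
$$
The map $\kappa$ induces Connes' operator on $HH_*(A)$ [Lo, §2.1]. We follow the Koszul sign rule throughout. Rescaling degree $p$ by $(-1)^{p(p-1)/2}$ converts $\cup$ into the unsigned cup product.

In §2 we define an isomorphism $\rho:H_*(LX)\to HH_*(A)$. Let $c\in HH_n(A)$ be the image of the fundamental class $[X]$, viewed as a family of constant loops.

**Theorem 1.** *The map $HH^p(A)\to HH_{n-p}(A)$, $f\mapsto f\cap c$, is an isomorphism. Let $\tau$ be its inverse and put $\lambda=\tau\kappa\tau^{-1}$. Then*
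$$\xi=\tau\rho:\ (H_*(LX),\bullet,\Delta)\longrightarrow (HH^{n-*}(A),\cup,\lambda)$$
*is an isomorphism of BV algebras.*

For $k$ a field of characteristic zero, this is the main theorem of Vaintrob [V, Theorem 3.1]. His $\tau$ is Poincaré duality with coefficients in the conjugation module $A$, written using dual cells. Ours is the same duality, written as a cap product (see (3) below).

Vaintrob also uses the following supplement, which he quotes from Ginzburg [Gi]. We prove it as well.

**Theorem 2.** *The operator $\lambda$ generates the Gerstenhaber bracket: for $f\in HH^p(A)$ and $g\in HH^q(A)$,*
$$\lambda(f\cup g)-\lambda f\cup g-(-1)^pf\cup\lambda g=(-1)^{p-1}[f,g].$$

### Previous proofs

Vaintrob builds an equivariant intersection product from a triangulation, its dual cell decomposition and its barycentric subdivision. He compares it with both the loop product and the cup product, and quotes the comparison of $\Delta$ with $\kappa$ from [Lo].

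Malm [Ma] extends both theorems to all closed oriented manifolds and all commutative rings, with $A$ replaced by $C_*(\Omega X)$. He uses $A_\infty$-modules and parametrized spectra. Other general chain models are given in [R, RT].

The shortest earlier route that I know combines four results:

1. $H_*(LX)\cong HH_*(A)$, with $\Delta$ corresponding to $\kappa$. This is due to Burghelea–Fiedorowicz [BF] and Goodwillie [Go], and rests on the circle action on the realization of a cyclic space.
2. The loop product is dual to a cup product in group cohomology (Abbaspour–Cohen–Gruher [ACG]).
3. Products in group (co)homology agree with Hochschild products (Siegel–Witherspoon [SW], Menichi [Me]).
4. The Cartan identities for Hochschild (co)homology [GDT] imply Theorem 2 (Ginzburg [Gi], Lambre [La], Menichi [Me]).

### What is new

The contribution is the proof, which assumes none of these four results. It replaces the two substantial ones by short arguments.

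* **Item 1 becomes a single identity of chain maps** (§3). No cyclic spaces, geometric realizations or equivariant equivalences are needed.
* **Item 4 is derived from a single strict commutator identity on cyclic words** (§5). The usual explicit homotopies, for which see [KK], are not needed.

Item 3 is visible in our formulas (§2). Section 4 follows the idea of [ACG], with local coefficients replacing the decomposition into centralizers and double cosets.

The proof of Theorem 1 occupies §§2–4. Beyond elementary homotopy theory and the formal properties of products, it uses only three facts:

* the comparison theorem for free resolutions;
* acyclic models;
* classical Poincaré duality: $u\mapsto u\cap[X]$ is an isomorphism $H^p(X;M)\to H_{n-p}(X;M)$ for every local system $M$.

## 2. The chain map

Write $S_*$ for singular chains. Let $Y$ be the universal cover of $X$, with $G$ acting on the left. Let $G$ act on itself and on $A$ by conjugation. This gives a covering space
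$$E=(G\times Y)/G\longrightarrow X$$
whose fibres are groups, with $[h,y][h',y]=[hh',y]$. The group algebras of the fibres form a local system $\mathcal A$ on $X$, and
$$S_*(E)=(A\otimes S_*(Y))_G=S_*(X;\mathcal A),\qquad S^*(X;\mathcal A)=\operatorname{Hom}_G(S_*(Y),A).$$
For cochains $u,v$ of degrees $p,q$ and a simplex $\sigma$ of $Y$, the products are
$$
\begin{aligned}
(u\cup v)(\sigma)&=(-1)^{pq}u(\sigma[0,\dots,p])\,v(\sigma[p,\dots,p+q]),\\
u\cap(h\otimes\sigma)&=h\,u(\sigma[0,\dots,p])\otimes\sigma[p,\dots,m].
\end{aligned}
$$

**From loops to $E$.** A loop $\gamma$ lifts to a path $\tilde\gamma:\mathbb R\to Y$ with $\tilde\gamma(t+1)=h\tilde\gamma(t)$ for a unique $h\in G$. Replacing $\tilde\gamma$ by $g\tilde\gamma$ replaces $h$ by $ghg^{-1}$. So
$$e:LX\to E,\qquad e(\gamma)=[h,\tilde\gamma(0)]$$
is a well-defined map of fibrations over $X$. It takes concatenation of loops to multiplication in the fibres. On a fibre it is the map $\Omega X\to\pi_1X$, which is a weak equivalence because $X$ is aspherical. Hence $e$ is a weak equivalence.

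**From $E$ to Hochschild complexes.** Choose a $G$-equivariant function $\varphi:Y\to G$, where $G$ acts on the target by left translation. It exists because the action on $Y$ is free; it need not be continuous. For an $m$-simplex $\sigma$ of $Y$, let $x_j$ be the value of $\varphi$ at its $j$-th vertex, and put $a_j=x_{j-1}^{-1}x_j$. For $h\in G$ and a Hochschild $m$-cochain $f$, define
$$
\theta(h\otimes\sigma)=(x_m^{-1}hx_0,\,a_1,\dots,a_m),\qquad
\hat f(\sigma)=x_0\,f(a_1,\dots,a_m)\,x_m^{-1}. \tag{1}
$$

**Lemma 3.** *The maps $\theta$ and $f\mapsto\hat f$ induce isomorphisms $H_*(X;\mathcal A)\cong HH_*(A)$ and $HH^*(A)\cong H^*(X;\mathcal A)$. Moreover,*
$$\widehat{f\cup g}=\hat f\cup\hat g,\qquad \theta(\hat f\cap z)=f\cap\theta(z). \tag{2}$$

*Proof.* Let $K_m=k[G^{m+1}]$ be the standard free resolution of the trivial $G$-module $k$. Since $Y$ is contractible, $S_*(Y)$ is another free resolution. Thus $\sigma\mapsto(x_0,\dots,x_m)$ is a $G$-chain homotopy equivalence $S_*(Y)\to K_*$.

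Formulas (1) identify $(A\otimes K_*)_G$ and $\operatorname{Hom}_G(K_*,A)$ with the Hochschild chain and cochain complexes. Indeed, they are bijective, as one sees by translating $x_0$ to $1$, and omitting $x_j$ gives the $j$-th term of the Hochschild differential. This proves the first claim. Both identities in (2) follow from (1) by cancelling $x_p^{-1}x_p$, where $p=|f|$. ∎

Define
$$\rho=\theta e_*:S_*(LX)\to C_*.$$
It is a quasi-isomorphism. Constant loops have $h=1$, so $c=\theta(1\otimes[X])$. By (2),
$$f\cap c=\theta(\hat f\cap[X]). \tag{3}$$
Poincaré duality and Lemma 3 now show that $f\mapsto f\cap c$ is an isomorphism. Thus $\tau$ and $\xi$ are defined and bijective.

## 3. Rotation

Let $I=[0,1]$, and define $r:I\times LX\to LX$ by $r(s,\gamma)(t)=\gamma(s+t)$. By definition, $\Delta[z]=[r_*(I\times z)]$.

Call a natural map $P:S_m(Z)\to S_{m+1}(I\times Z)$ a *prism operator* if
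$$\partial P+P\partial=\text{top}-\text{bottom}.$$
The cross product with $I$ is one. Any two differ by a map of the form $\partial H-H\partial$, by acyclic models, since $I\times\Delta^m$ is contractible. Hence $r_*P$ induces $\Delta$ for every prism operator $P$. We choose a convenient one.

Let $v_0,\dots,v_m$ be the vertices of $\Delta^m$. List the vertices of $I\times\Delta^m$ with the bottom ones first:
$$w_j=(0,v_j),\qquad w_{j+m+1}=(1,v_j)\qquad(0\le j\le m).$$
Take the affine simplices spanned by consecutive vertices in this list, and set
$$Q_j=[w_j,w_{j+1},\dots,w_{j+m+1}],\qquad
P\sigma=(\mathrm{id}\times\sigma)_*\sum_{j=0}^m(-1)^{m(j+1)}Q_j .$$
This is the usual triangulation of the prism with the vertices of each simplex cyclically reordered. It is also the triangulation behind the realization of cyclic sets [DHK].

To check that $P$ is a prism operator, put $T_j=[w_j,\dots,w_{j+m}]$. The first and last faces of the $Q_j$ contribute the telescoping sum
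$$\sum_{j=0}^m\big((-1)^{m(j+1)}T_{j+1}-(-1)^{mj}T_j\big)=T_{m+1}-T_0=\text{top}-\text{bottom}.$$
Every other face of $Q_j$ omits the vertex lying over some $v_l$ with $l\ne j$.

* If $l>j$, that vertex is in position $l-j$. The face is simplex number $j$ of the prism on the $l$-th face of $\Delta^m$. Its sign is $-(-1)^l(-1)^{(m-1)(j+1)}$.
* If $l<j$, that vertex is in position $m+1+l-j$. The face is simplex number $j-1$ of that prism. Its sign is $-(-1)^l(-1)^{(m-1)j}$.

These are exactly the terms of $-P\partial$.

**Proposition 4.** *The identity $\rho\,r_*P=\kappa\rho$ holds on chains.*

*Proof.* Lift a simplex $\sigma:\Delta^m\to LX$ to a map $F:\mathbb R\times\Delta^m\to Y$. There is one $h\in G$ with $F(t+1,y)=hF(t,y)$ for all $t,y$. Put $x_j=\varphi F(w_j)$ and $a_j=x_{j-1}^{-1}x_j$.

Since $x_{j+m+1}=hx_j$, the element $a_j$ depends only on $j$ modulo $m+1$, and $a_0:=a_{m+1}=x_m^{-1}hx_0$. So $\rho\sigma=(a_0,\dots,a_m)$.

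The simplex of $LX$ coming from $Q_j$ lifts to $(t,y)\mapsto F((t,0)+Q_j(y))$. It has the same $h$, and its vertex labels are $x_j,\dots,x_{j+m+1}$. By (1), its image under $\rho$ is
$$(x_{j+m+1}^{-1}hx_j,\,a_{j+1},\dots,a_{j+m+1})=(1,a_{j+1},\dots,a_{j+m+1}).$$
Summing with the signs $(-1)^{m(j+1)}$ gives $\kappa(a_0,\dots,a_m)$. ∎

Therefore $\xi\Delta=\tau\kappa\rho=\lambda\xi$.

## 4. The product

Let $\delta:X\to X^2$ be the diagonal, $N$ a tubular neighbourhood of it, and $U\in H^n(N,N\setminus\delta X)$ the Thom class. For any fibration $Z\to X^2$, the Gysin map $\delta^!$ is the composite
$$
H_m(Z)\to H_m(Z,Z|_{X^2\setminus\delta X})\cong H_m(Z|_N,Z|_{N\setminus\delta X})
\xrightarrow{\,U\cap\,}H_{m-n}(Z|_N)\cong H_{m-n}(Z|_{\delta X}).
$$
It is natural for maps of fibrations over $X^2$. We orient $U$ so that $\delta^!([X]\times[X])=[X]$ when $Z=X^2$.

The loop product of $x\in H_{n-p}(LX)$ and $y\in H_{n-q}(LX)$ is
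$$x\bullet y=(-1)^{np}\mu_*\delta^!(x\times y), \tag{4}$$
where $\mu:LX\times_XLX\to LX$ is concatenation. This is the standard Thom class definition [CJ], with signs as in [T, §3].

Formula (4) also defines a product on $H_*(E)=H_*(X;\mathcal A)$, with $\mu$ the multiplication in the fibres. By naturality of $\delta^!$, the map $e_*$ is multiplicative.

For the covering space $E\times E$, the map $\delta^!$ is the same composite formed on $X^2$ with local coefficients $\mathcal A\boxtimes\mathcal A$. Capping with $U$ graded-commutes with capping with any class $w\in H^*(X^2;\mathcal A\boxtimes\mathcal A)$, and all the other maps in the composite come from inclusions. Hence
$$\delta^!(w\cap z)=(-1)^{n|w|}\,\delta^*w\cap\delta^!z\qquad\text{for } z\in H_*(X^2;k).$$

Let $u\in H^p(X;\mathcal A)$ and $v\in H^q(X;\mathcal A)$. We use the standard rule $(u\times v)\cap(x\times y)=(-1)^{q|x|}(u\cap x)\times(v\cap y)$, then the formula just obtained, and finally $u\cup v=\mu_*\delta^*(u\times v)$:
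$$
\begin{aligned}
(u\cap[X])\bullet(v\cap[X])
&=(-1)^{np+nq}\mu_*\delta^!\big((u\times v)\cap([X]\times[X])\big)\\
&=\mu_*\big(\delta^*(u\times v)\cap[X]\big)\\
&=(u\cup v)\cap[X].
\end{aligned}
$$
By (3), $\xi^{-1}(f)=e_*^{-1}(\hat f\cap[X])$. Each of the three maps in this composite is multiplicative, so $\xi$ is an algebra isomorphism. Together with §3, this proves Theorem 1. ∎

## 5. The bracket

This section proves Theorem 2 and is not needed for Theorem 1. The use of marked letters is suggested by the noncommutative differential forms of Kontsevich–Soibelman [KS] and by two-pointed Hochschild complexes [Ga]. Brackets of linear maps denote graded commutators. We write $i_f=f\cap(-)$.

### One identity on cyclic words

Let $V$ be a $\mathbb Z/2$-graded $k$-module. A *cyclic word* is an element of $V^{\otimes\ell}$, $\ell\ge1$, modulo rotation with Koszul signs.

For $F:V^{\otimes p}\to V$, let $L_F$ act on a cyclic word by applying $F$ to each of its $\ell$ blocks of $p$ consecutive letters and summing, with Koszul signs. For $p=0$ the blocks are the $\ell$ gaps. For $p>\ell$ the result is zero.

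Let $F\circ F'$ be the sum of all insertions of $F'$ into an input of $F$, again with Koszul signs. Put $[F,F']=F\circ F'-(-1)^{|F||F'|}F'\circ F$. Then
$$[L_F,L_{F'}]=L_{[F,F']}. \tag{5}$$
Indeed, the terms of $L_FL_{F'}$ in which $F$ uses the output of $F'$ sum to $L_{F\circ F'}$. In the remaining terms the two blocks are disjoint, and these cancel in the commutator.

We take $V=A\oplus\varepsilon A\oplus\eta A$. The *plain* letters $a\in A$ are odd. The *marks* $\varepsilon,\eta$ are odd scalars all of whose products vanish, so marked letters are even.

A Hochschild $p$-cochain $f$ is an operation of parity $p-1$ on plain letters, and the bracket above is then Gerstenhaber's bracket. Extend $f$ to $V$ by extension of scalars. Explicitly, a mark on the $j$-th input moves to the output with sign $(-1)^{(p-1)+(j-1)}$, and two marked inputs give zero. This extension preserves brackets. If $\mu$ denotes the multiplication of $A$, then $f$ is a cocycle exactly when $[\mu,f]=0$.

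The words $(\varepsilon a_0,a_1,\dots,a_m)$ span a copy of the Hochschild complex $C$, on which $L_\mu$ is minus the Hochschild differential. Let $W$ be the span of the words with exactly one mark of each kind,
$$(\varepsilon a,\,y_1,\dots,y_s,\,\eta a',\,z_1,\dots,z_t),$$
also with differential $L_\mu$. Define $\pi:W\to C$ by sending this word to $(\varepsilon(aa'),z_1,\dots,z_t)$ if $s=0$, and to zero otherwise.

The map $\pi$ commutes with $L_\mu$: for $s=0$ the terms match one by one, and for $s=1$ the two terms containing $ay_1a'$ cancel. It is a quasi-isomorphism. To see this, filter both complexes by $t$, a finite filtration in each degree. On the associated graded complexes, $\pi$ is the augmentation of the bar resolution of $A$, tensored with the free $k$-module $A^{\otimes t}$.

### The Cartan identities

Represent cohomology classes by normalized cocycles, that is, cocycles which vanish when an argument is $1$. By (5), $L_f$ then acts on the homology of both $C$ and $W$.

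**Lemma 5** (cf. [GDT]). *For normalized cocycles $f,g$ of degrees $p,q$, the following hold on $HH_*(A)$:*
$$[L_f,i_g]=(-1)^{p-1}i_{[f,g]},\qquad [\kappa,i_f]=L_f .$$

*Proof.* Put $J_g=L_{\eta g}:C\to W$. It applies $g$ to a block of plain letters and marks the output. By (5),
$$[L_f,J_g]=(-1)^{p-1}J_{[f,g]}. \tag{6}$$
The same identity with $\mu$ in place of $f$ shows that $J_g$ is a chain map, up to sign.

Directly from the definitions, $\pi J_g=i_g$. For the $0$-cochain $1\in A$ this says $\pi J_1=\mathrm{id}$. So on homology $J_1$ is the inverse of $\pi$, and
$$J_g=J_1i_g. \tag{7}$$
Since $f$ is normalized, $[f,1]=0$, so $L_f$ commutes with $J_1$ by (6). Substituting (7) into (6) and cancelling $J_1$ gives the first identity.

For the second, work with words that do not contain $\eta$. Let $\nu$ be the odd unary operation that erases a mark: $\nu(\varepsilon a)=a$ and $\nu(a)=0$. Evaluating on inputs with zero, one or two marks gives
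$$[\nu,\mu]=0,\qquad [\nu,\varepsilon f]=f.$$
Define $d:W\to C$ by renaming $\eta$ as $\varepsilon$ and then applying $L_\nu$. By (5), $d$ anticommutes with $L_\mu$, and on $C$ we have
$$dJ_f=L_\nu L_{\varepsilon f}=L_f+(-1)^pL_{\varepsilon f}L_\nu=L_f+(-1)^pi_f\kappa. \tag{8}$$
The last equality holds because both $L_{\varepsilon f}L_\nu$ and $i_f\kappa$ send $(\varepsilon a_0,a_1,\dots,a_m)$ to
$$\sum_{j=1}^{m+1}(-1)^{mj}\big(\varepsilon f(a_j,\dots,a_{j+p-1}),a_{j+p},\dots,a_{j+m}\big).$$

The operator $L_1$ inserts a plain $1$. It therefore lands in the acyclic subcomplex of degenerate chains and vanishes on homology. So (8) with $f=1$ gives $dJ_1=\kappa$ on homology. By (7), $dJ_f=\kappa i_f$, and (8) becomes the second identity. ∎

### Proof of Theorem 2

This last step is Ginzburg's argument [Gi]; see also [Me]. By Lemma 3, $HH_{n+1}(A)=H_{n+1}(X;\mathcal A)=0$, so $\kappa c=0$.

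The definitions give $i_fi_g=(-1)^{pq}i_{g\cup f}$. On homology this equals $i_{f\cup g}$, because the cup product is graded commutative. Since $\tau(i_fc)=f$, the second identity of Lemma 5 yields
$$\tau(L_fi_gc)=\lambda(f\cup g)-(-1)^pf\cup\lambda g,\qquad
\tau(i_gL_fc)=g\cup\lambda f=(-1)^{(p-1)q}\lambda f\cup g .$$
Now apply the first identity of Lemma 5 to $c$, and then apply $\tau$. We obtain
$$\lambda(f\cup g)-(-1)^pf\cup\lambda g-\lambda f\cup g=(-1)^{p-1}[f,g].\qquad∎$$
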